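\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\title[Self-shrinkers with bi-rotational symmetry]{Embedded self-shrinking spheres\\ with bi-rotational symmetry are round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k,l\ge 1$ be integers. We prove that a closed, connected, embedded self-shrinker in $\R^{k+1}\times\R^{l+1}$ which is invariant under $SO(k+1)\times SO(l+1)$ is either the round sphere or diffeomorphic to $S^1\times S^k\times S^l$. This settles the uniqueness problem for embedded bi-rotational self-shrinking spheres in every dimension. As a consequence, an embedded self-shrinking $3$-sphere in $\R^4$ is round if its symmetry group has dimension at least two.
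\end{abstract}
\maketitle

\section{Introduction}

A hypersurface $\Sigma\subset\R^{n+1}$ is a {\sl self-shrinker} if $H=\langle Z,\nu\rangle$, where $Z$ is the position vector, $\nu$ is a unit normal and $H=\operatorname{div}_\Sigma\nu$. Self-shrinkers are the critical points of the perimeter with weight $e^{-|Z|^2/2}$, and they model singularities of mean curvature flow. The sphere of radius $\sqrt n$ is the only closed mean convex example for $n\ge2$, by Huisken \cite{Hu}, and the only closed embedded example of genus zero in $\R^3$, by Brendle \cite{Br}. Embeddedness is needed in the latter result, see \cite{Dr}.

In higher dimensions, symmetric examples are the natural test for such rigidity. Kleene and M{\o}ller \cite{KM} proved that a closed embedded self-shrinker of revolution is the round sphere or is diffeomorphic to $S^1\times S^{n-1}$. Very recently Perdomo and Wei \cite{PW} showed that in the second case it is Angenent's doughnut \cite{An}; see also \cite{Du}, \cite{Pe}.

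Less is known for {\sl bi-rotational} self-shrinkers, that is, those invariant under the action of $SO(k+1)\times SO(l+1)$ on $\R^{k+1}\times\R^{l+1}$, where
\begin{equation}\label{kl}
k\ge 1,\qquad l\ge 1,\qquad n=k+l+1 .
\end{equation}
This is the type of symmetry with which Hsiang \cite{Hs} found embedded minimal $3$-spheres in $S^4$ other than equators. McGrath \cite{Mc} constructed embedded self-shrinkers of type $S^1\times S^k\times S^k$, and Riedler \cite{Ri} extended the construction to other isoparametric foliations. Drugan, Lee and Nguyen \cite[Sections 6 and 7]{DLN} gave numerical evidence for further bi-rotational tori and spheres in $\R^4$, and proposed existence and uniqueness problems for this class. We treat the uniqueness problem for spheres:

\medskip
\noindent{\bf (P)} {\sl Is every embedded bi-rotational self-shrinking sphere round?}
\medskip

To our knowledge {\bf (P)} was open for every pair $(k,l)$. In Section 2 we prove the following answer.

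\begin{theorem}\label{main}
Assume \eqref{kl}, and let $\Sigma\subset\R^{n+1}$ be a smooth, closed, connected, embedded, bi-rotational self-shrinker. Then one of the following holds:
\begin{itemize}
\item[(i)] $\Sigma$ is the sphere $\{|Z|^2=n\}$;
\item[(ii)] $\Sigma$ is disjoint from $\R^{k+1}\times\{0\}$ and $\{0\}\times\R^{l+1}$, it is diffeomorphic to $S^1\times S^k\times S^l$, and $|Z|$ has exactly two critical orbits on $\Sigma$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
{\bf (a)} The symmetry also allows the types $S^{k+1}\times S^l$ and $S^k\times S^{l+1}$. By Theorem \ref{main} they do not occur among embedded self-shrinkers.
\\
{\bf (b)} Both alternatives occur, by \cite{Mc}. We do not address uniqueness in case (ii).
\\
{\bf (c)} The condition $k\ge1$ matters. Angenent's doughnut is invariant under $O(1)\times O(n)$, and it has the excluded type $S^{k+1}\times S^l$ with $k=0$.
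\end{remark}

The problem reduces to one for plane curves whose weight is the monomial $x^ky^l$ times a Gaussian. One step of our proof resembles an argument of Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP}. To exclude an unwanted extremal of an isoperimetric problem with monomial weights, they cut it at a vertical tangent into an upper and a lower graph. They then show that the curvatures of these graphs are incompatible with the conditions at their other ends. We make the same cut. The first integral used in \cite{ABCMP} is not available here, and we use a differential inequality, applied to the graph which does not cross the round sphere. The preparatory Lemma \ref{two} uses dilations in the way that translations and rotations are used in \cite{KM}.

Section 3 contains consequences for self-shrinkers in $\R^4$ and for the shape of the examples in (ii). An algebraic inequality is proved in the Appendix.

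\section{Profile curves in the quadrant}

Let $\Sigma$ be as in Theorem \ref{main}. For $Z=(Z_1,Z_2)$ we set $x=|Z_1|$, $y=|Z_2|$ and $\rho=|Z|$. The image of $\Sigma$ in the closed quadrant is its {\sl profile curve} $\gamma$.

The normal of $\Sigma$ at a point is orthogonal to the orbit and is fixed by the isotropy group. Hence $0\notin\Sigma$, and $\gamma$ is either a simple closed curve in the open quadrant or a simple arc which meets the axes exactly at its two endpoints. Near an endpoint, $\gamma$ is the graph of a smooth even function of the distance to that axis.

The curve $\gamma$ is a geodesic for the length $\int x^ky^le^{-\rho^2/2}\,ds$. For graphs $y(x)$ and $x(y)$ the Euler equations are
\begin{align}
y''&=(1+y'^2)\Big[\Big(x-\frac kx\Big)y'-y+\frac ly\Big],\label{ey}\\
x''&=(1+x'^2)\Big[\Big(y-\frac ly\Big)x'-x+\frac kx\Big].\label{ex}
\end{align}
We also use logarithmic polar coordinates $x=e^r\cos\varphi$, $y=e^r\sin\varphi$, and put
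$$
\alpha(\varphi):=k\tan\varphi-l\cot\varphi .
$$
This function is increasing and has one zero $\varphi_0\in(0,\pi/2)$. For graphs $r(\varphi)$ and $\varphi(r)$ the equations become
\begin{align}
r''&=(1+r'^2)\,(\alpha r'+n-\rho^2),\label{er}\\
\varphi''&=(1+\varphi'^2)\,\big((\rho^2-n)\varphi'-\alpha\big).\label{ephi}
\end{align}
The circle $\rho^2=n$, the lines $x^2=k$ and $y^2=l$, and the ray $\varphi=\varphi_0$ are solutions.

{\sl In the rest of this section we assume that $\Sigma$ is not the round sphere.}

\begin{lemma}\label{uniq}
The curve $\gamma$ is not tangent to any of these four solutions, and shares no endpoint with any of them.
\end{lemma}

\noindent{\sl Proof: }
The curve $\gamma$ is compact and is not the circle, so it differs from all four. In the open quadrant the claim follows from uniqueness for geodesics. At an endpoint on the $y$-axis, let $v$ be the difference of two smooth even solutions of \eqref{ey} with the same value at $0$. Then $v''+(k/x)v'=O(|v|+|v'|)$, so that $(v^2+v'^2)'\le C(v^2+v'^2)$ for small $x>0$. Since $v(0)=v'(0)=0$, we get $v\equiv0$. The other axis is treated in the same way.
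$\hfill\Box$

\medskip
A {\sl fold} is a point of $\gamma$ whose tangent line passes through the origin. At a fold, \eqref{ephi} and Lemma \ref{uniq} give $\varphi''=-\alpha\ne0$. Thus it is a nondegenerate local maximum of $\varphi$ if $\varphi>\varphi_0$, and a nondegenerate local minimum if $\varphi<\varphi_0$.

The folds are finite in number, and they divide $\gamma$ into closed subarcs, which we call {\sl pieces}. Each piece is a graph $r(\varphi)$ over a closed interval with $\varphi_0$ in its interior.

By a {\sl critical point} we mean a point of $\gamma$ where the derivative of $\rho$ along $\gamma$ vanishes. Endpoints of $\gamma$ are critical points, and folds are not.

\begin{lemma}\label{one}
Each piece contains at most one critical point.
\end{lemma}

\noindent{\sl Proof: } There are two steps.

\noindent{\sl Step 1: An identity.}
In the interior of the piece put $t:=r'$ and
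$$
\sigma:=\alpha t+n-\rho^2,\qquad \omega:=\cot\varphi-\tan\varphi,\qquad \Pi:=t'-2t^2-\omega t .
$$
Then $t'=(1+t^2)\sigma$, and since $(xy)'=(2t+\omega)xy$,
\begin{equation}\label{J}
\Big(\frac t{xy}\Big)'=\frac{\Pi}{xy}.
\end{equation}
We have $\omega'=-4-\omega^2$ and $\alpha'+\alpha\omega=2(n-1)$. The second relation gives
$$
\sigma'=\alpha't+\alpha t'-2\rho^2t=\alpha\Pi+2t(\sigma-1).
$$
Differentiating $\Pi=(1+t^2)\sigma-2t^2-\omega t$, we find
$$
\Pi'=(1+t^2)\big(2t\sigma^2+\sigma'-4t\sigma\big)-\omega\Pi-2\omega t^2+4t .
$$
Substituting for $\sigma'$ and using $\omega t=(1+t^2)\sigma-2t^2-\Pi$, we obtain
$$
\Pi'=b\,\Pi+2t(1+t^2)(\sigma-1)^2,\qquad b:=(1+t^2)\alpha-\omega+2t .
$$
With $\mu:=\exp\big(-\int_{\varphi_0}^\varphi b\big)$ this reads
\begin{equation}\label{mono}
(\mu\Pi)'=2\mu\, t\,(1+t^2)(\sigma-1)^2 .
\end{equation}
If the piece reaches $\varphi=0$, then near that end $\Pi$ is bounded and $b=-(l+1)/\varphi+O(1)$. The end $\varphi=\pi/2$ is similar. Hence
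\begin{equation}\label{axis}
\mu\Pi\to0\quad\mbox{at any end of the piece which lies on an axis.}
\end{equation}

\noindent{\sl Step 2: Counting critical points.}
Suppose that $t(\varphi_1)=0$ at an interior point. Then $\Pi(\varphi_1)=n-\rho^2\neq0$ by Lemma \ref{uniq}. Let $\varepsilon$ be the sign of this number, and let $U$ be the maximal open interval around $\varphi_1$ on which $\varepsilon\Pi>0$. By \eqref{J}, $\varepsilon t$ has the sign of $\varphi-\varphi_1$ on $U$. By \eqref{mono}, $\varepsilon\mu\Pi$ then attains its minimum over $U$ at $\varphi_1$. So $U$ is the whole interior of the piece and $t$ has no other zero. By \eqref{axis}, neither end lies on an axis.

It remains to exclude a piece with both ends on the axes and $t\ne0$ in between. In that case \eqref{mono} and \eqref{axis} force $\sigma\equiv1$. This means $(\arctan t)'\equiv1$, which is impossible because $t$ vanishes at both ends.
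$\hfill\Box$

\medskip
The proof shows that every critical point is a strict local extremum of $\rho$, and that
\begin{equation}\label{conv}
\Pi\ne0\ \mbox{ in the interior of a piece with an interior critical point.}
\end{equation}
The next lemma is where embeddedness enters.

\begin{lemma}\label{two}
The curve $\gamma$ has exactly two critical points.
\end{lemma}

\noindent{\sl Proof: }
Let $\Gamma=\{r=r_1(\varphi):\varphi\in I\}$ be a piece containing a local maximum of $\rho$. By Lemma \ref{one}, $r_1$ decreases as one moves away from this maximum. We claim that
$$
K:=\{(\varphi,r)\in\gamma:\ \varphi\in I,\ r>r_1(\varphi)\}
$$
is empty. Near a point of $\Gamma$ which is not a fold, $\gamma$ coincides with $\Gamma$. Near a fold of $\Gamma$, the other branch of $\gamma$ lies below $\Gamma$. So $K$ does not accumulate on $\Gamma$, and it is compact. If $K\neq\emptyset$, then $r-r_1(\varphi)$ attains a positive minimum over $K$ at a point $P=(\bar\varphi,\bar r)$. There are three cases.

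\noindent{\bf (i)} Let $\bar\varphi$ be interior to $I$. By minimality, $\gamma$ is tangent at $P$ to a translate of $\Gamma$ in the $r$-direction. So it is locally a graph $r_2(\varphi)$, with $r_2'=r_1'$ at $\bar\varphi$. Writing $\rho_i=e^{r_i}$, we get from \eqref{er}
$$
(r_2-r_1)''=-(1+r_1'^2)(\rho_2^2-\rho_1^2)<0\quad\mbox{at }\bar\varphi,
$$
which contradicts minimality.

\noindent{\bf (ii)} Let $\bar\varphi=0$. Both curves are then even graphs near $0$, and \eqref{er} gives $(l+1)(r_2-r_1)''(0)=\rho_1^2-\rho_2^2<0$. This is again a contradiction. The case $\bar\varphi=\pi/2$ is the same, with $k$ in place of $l$.

\noindent{\bf (iii)} Let $\Gamma$ have a fold at $\bar\varphi$, say at the right end of $I$. Then $\bar\varphi>\varphi_0$, and for $\varphi<\bar\varphi$ close to $\bar\varphi$,
$$
r_1(\varphi)\ge r_1(\bar\varphi)+c\sqrt{\bar\varphi-\varphi},\qquad c>0 .
$$
For these $\varphi$, the curve $\gamma$ has points $(\varphi,r)$ near $P$ with $r\le\bar r+C(\bar\varphi-\varphi)$. This is clear if $P$ is not a fold. If $P$ is a fold, it is a local maximum of $\varphi$, and we take its lower branch. These points lie in $K$ and contradict minimality. The left end is treated in the same way.

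Thus $K=\emptyset$. Every piece crosses the ray $\varphi=\varphi_0$, and different pieces cross it at different points. So $\Gamma$ is the piece with the outermost crossing. By Lemma \ref{one}, $\rho$ has only one local maximum on $\gamma$. The same argument, applied to the points below a piece, shows that $\rho$ has only one local minimum.
$\hfill\Box$

\medskip
We return to Cartesian coordinates. At a vertical tangent in the open quadrant, \eqref{ex} and Lemma \ref{uniq} give $x''=k/x-x\ne0$. Such a point is a local maximum of $x$ if $x^2>k$, and a local minimum if $x^2<k$. At endpoints $(0,y_0)$ and $(x_0,0)$ we have, respectively,
\begin{equation}\label{ends}
(k+1)\,y''(0)=\frac l{y_0}-y_0\ne0,\qquad (l+1)\,x''(0)=\frac k{x_0}-x_0\ne0 .
\end{equation}

\begin{lemma}\label{key}
Let $(x_*,y_*)$ be a local maximum of $x$ on $\gamma$, with $y_*>0$. Let $y=y(x)$, $x_0<x<x_*$, be either of the two maximal smooth graphs in $\gamma$ which end at this point. Then it is impossible that
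\begin{equation}\label{hyp}
(n-\rho^2)\,\frac{d\rho}{dx}>0\quad\mbox{on all of }(x_0,x_*).
\end{equation}
\end{lemma}

\noindent{\sl Proof: } We assume \eqref{hyp} and reach a contradiction in four steps.

\noindent{\sl Step 1: New variables.}
Now let $t:=y'$, and put
$$
\zeta:=1+\frac{yt}x,\qquad d:=\frac{n-\rho^2}{\zeta},\qquad q:=x^2-k+d,\qquad w:=(1+t^2)q-1 .
$$
Since $(\rho^2)'=2x\zeta$, condition \eqref{hyp} says that $\zeta\ne0$ and $d>0$. Equation \eqref{ey} becomes $yt'=(1+t^2)(q\zeta-1)$. It gives $x\zeta'=\zeta w$, and therefore
\begin{gather}
xd'=-2x^2-dw,\qquad xq'=-dw,\label{dq}\\
xt'=(1+t^2)\Big(qt-(1-q)\frac xy\Big).\label{tt}
\end{gather}
As $x\to x_*$ we have $|\zeta|\to\infty$. Hence $q\to q_*:=x_*^2-k>0$ and $w\to+\infty$. At the left end there are three possibilities; in the last two we use \eqref{ends} and Lemma \ref{uniq}.
\begin{itemize}
\item[(a)] It is a local minimum of $x$ in the open quadrant. Then $q\to x_0^2-k<0$.
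\item[(b)] It is an endpoint $(x_0,0)$. Then $\zeta\to(n-x_0^2)/(k-x_0^2)\ne0$, so $d\to k-x_0^2$ and $q\to0$.
\item[(c)] It is an endpoint $(0,y_0)$. Then $\zeta(0)=(n-y_0^2)/(k+1)\ne0$. So $d,q,w$ are smooth and even near $0$, with $d(0)=k+1$, $q(0)=1$ and $w(0)=0$.
\end{itemize}

\noindent{\sl Step 2: The last interval on which $w>0$.}
Let $(x_1,x_*)$ be the maximal such interval. By \eqref{dq}, $q$ is strictly decreasing there, so $q>q_*>0$. In cases (a) and (b) this forces $x_1>x_0$. In all cases, therefore, $w(x_1)=0$ and $q(x_1)\le 1$. Thus
\begin{equation}\label{q01}
0<q<1\quad\mbox{on }(x_1,x_*).
\end{equation}

Moreover $t\neq0$ on $(x_1,x_*)$. This is clear if $\zeta<0$. If $\zeta>0$, then $t\to+\infty$ as $x\to x_*$, while \eqref{tt} and \eqref{q01} give $t'<0$ at every zero of $t$. Hence $t>0$ in that case.

We may now define $\lambda:=-x/(yt)$. From $\zeta=1-1/\lambda$ and $n-\rho^2=d\zeta$ we get $y^2=l+1-q+d/\lambda$. Since $x^2=\lambda^2t^2y^2$ and $l\ge1$, it follows that
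\begin{equation}\label{constr}
x^2\ge t^2\big(\lambda_+d+(2-q)\lambda_+^2\big),\qquad \lambda_+:=\max\{\lambda,0\}.
\end{equation}

\noindent{\sl Step 3: A comparison function.}
On $(x_1,x_*)$ let
$$
N:=\frac{1+t^2}{t^2}\,d\,w .
$$
We claim that
\begin{equation}\label{lim}
\lim_{x\to x_1}N\le k,\qquad \lim_{x\to x_*}N>2k .
\end{equation}

Let $x_1>0$. If $t(x_1)=0$, then $q=\zeta=1$ at $x_1$, so that $y^2=l$ there, contrary to Lemma \ref{uniq}. Hence $t(x_1)\ne0$ and $N\to0$.

Let $x_1=0$, and write $w=w_0x^2+O(x^4)$. By \eqref{dq}, $q=1-\frac{k+1}2w_0x^2+O(x^4)$. The definition of $w$ then gives $(k+3)w_0=2y''(0)^2$. As $y''(0)\neq0$, we get $N\to 2(k+1)/(k+3)\le k$.

As $x\to x_*$ we have
$$
N\sim q_*d\,t^2\sim\frac{q_*x_*}{y_*}\,(n-\rho^2)\,t .
$$
If $x_*^2+y_*^2\ne n$, this tends to $+\infty$. Otherwise $n-\rho^2\sim-2y_*(y-y_*)$, and $1/t\sim-(q_*/x_*)(y-y_*)$ by \eqref{ex}. Then $N\to2x_*^2>2k$. This proves \eqref{lim}.

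\noindent{\sl Step 4: The contradiction.}
By \eqref{lim} there is a point of $(x_1,x_*)$ at which
\begin{equation}\label{touch}
N=\tfrac32k\quad\mbox{and}\quad N'\ge0 .
\end{equation}
Put $p:=w/t^2$ and $m:=q+(1-q)\lambda$. Then
$$
q=\frac{1+pt^2}{1+t^2},\qquad N=p\,(1+t^2)\,d,
$$
and $0<p<1$ by \eqref{q01}. From \eqref{dq} and \eqref{tt} we obtain
$$
x\Big(\log\frac{t^2}{1+t^2}\Big)'=2m,\qquad xw'=2mt^2(1+w)-(1+t^2)\,d\,w .
$$
Together with the formula for $d'$, these give
\begin{equation}\label{Nprime}
p\,\frac{xN'}N=2m\,(1-p+pt^2)-p^2t^2-\frac{2px^2}d-N .
\end{equation}
The right-hand side does not decrease when $\lambda$ is replaced by $\lambda_+$. By \eqref{constr}, Lemma A of the Appendix applies at the point \eqref{touch}, with $X=x^2$ and with $\lambda_+$ in place of $\lambda$. It shows that \eqref{Nprime} is negative there, which contradicts \eqref{touch}.
$\hfill\Box$

\medskip
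\noindent{\sl Proof of Theorem \ref{main}: }
Suppose that (i) fails. If $\gamma$ is a closed curve, then (ii) holds by Lemma \ref{two}.

Suppose that $\gamma$ is an arc. By Lemma \ref{two} its endpoints are its only critical points. Orient $\gamma$ so that $\rho$ has negative derivative between them. After exchanging the two factors if necessary, $\gamma$ starts on the $y$-axis. It begins as a maximal graph $y_1(x)$, $0<x<x_*$, on which $d\rho/dx<0$. In particular $y_1'<0$, so this graph contains no fold. It cannot end on the $x$-axis, since $\gamma$ would then be one piece with two critical points.

The graph therefore ends at a local maximum $(x_*,y_*)$ of $x$ in the open quadrant. From there $\gamma$ returns as a second maximal graph $y_2(x)$, on which $d\rho/dx>0$. If $x_*^2+y_*^2\ge n$, then $y_1$ satisfies \eqref{hyp}. If $x_*^2+y_*^2<n$, then $y_2$ satisfies \eqref{hyp}. Both cases contradict Lemma \ref{key}.
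$\hfill\Box$

\section{Applications}

\subsection{Self-shrinkers in $\R^4$}
In this dimension Theorem \ref{main} covers the last open case among symmetry groups of dimension at least two.

\begin{theorem}
Let $\Sigma\subset\R^4$ be a smooth, closed, connected, embedded self-shrinker whose symmetry group in $O(4)$ has dimension at least two. Then $\Sigma$ is the round sphere, or it is diffeomorphic to $S^1\times S^2$ or to $S^1\times S^1\times S^1$. In particular, it is round if it is simply connected.
\end{theorem}

\noindent{\sl Proof: }
Let $G$ be the identity component of the symmetry group. If $G$ has rank two, it contains a conjugate of $SO(2)\times SO(2)$, and Theorem \ref{main} applies. Otherwise $G$ is locally isomorphic to $SU(2)$. Then it acts either transitively on spheres, in which case $\Sigma$ is round, or as $SO(3)$ on $\R\oplus\R^3$. In the last case $\Sigma$ is a closed embedded self-shrinker of revolution. By \cite[Theorem 2]{KM} it is round or diffeomorphic to $S^1\times S^2$.
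$\hfill\Box$

\subsection{The shape of the doughnuts}
The next result covers all embedded bi-rotational tori in $\R^4$, and McGrath's examples in every dimension. Its proof uses the stability argument for two-piece properties due to Ros \cite{Ro}, which was applied to self-shrinkers in \cite{Br}.

\begin{theorem}
Let $k=l$, and let $\Sigma$ be as in Theorem \ref{main}\,{\rm(ii)}. Assume that $k\le2$, or that $\gamma$ is symmetric about the diagonal. Then $\gamma$ meets the diagonal exactly twice, and its image under $(x,y)\mapsto(x^2,y^2)$ is strictly convex.
\end{theorem}

\noindent{\sl Proof: }
The diagonal is the ray $\varphi=\varphi_0$. It is crossed transversally, once by each piece. If $\gamma$ is symmetric, the reflection is a nontrivial involution of the circle $\gamma$ with a fixed point, so it has exactly two fixed points.

Let $k\le2$, and suppose that there are more than two crossings. The open region $\Omega$ enclosed by $\gamma$ then meets the diagonal in at least two intervals. Join points of two different intervals by a path $\tilde\gamma$ of least weighted length in $\overline\Omega$. Since $\partial\Omega$ is a geodesic, $\tilde\gamma$ is a geodesic contained in $\Omega$ (see \cite[Section 3]{MMM}). In particular it is stable.

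In the flat $(\varphi,r)$-plane the weight is $e^{-V}$, with $\nabla V=(\alpha,\rho^2-n)$. Let $s$ and $\kappa$ be the arclength and curvature of $\tilde\gamma$ in this plane. For a normal variation $\psi$ vanishing at the ends, the second variation is $-\int\psi L\psi\,e^{-V}ds$, where
$$
L\psi=\psi_{ss}-V_s\psi_s+\big(\kappa^2+\alpha' r_s^2+2\rho^2\varphi_s^2\big)\psi .
$$
The geodesic equation gives $\varphi_{ss}-V_s\varphi_s=-\alpha$, and $k=l$ gives $\alpha''=2\alpha\alpha'/k$. For $\psi=\alpha(\varphi)$ we find
$$
\psi L\psi=\alpha^2\Big[\kappa^2+\varphi_s^2\Big(\Big(\frac2k-1\Big)\alpha'+2\rho^2\Big)\Big]\ge0 .
$$
This is not identically zero, because $\tilde\gamma$ leaves the diagonal. That contradicts stability.

In both cases $\gamma$ has two pieces, and each has an interior critical point by Lemmas \ref{one} and \ref{two}. Consider $\gamma$ in the coordinates $(\sin^2\varphi,\rho^{-2})$. On a piece its slope is $-r'/(xy)$, so its curvature is nonzero by \eqref{J} and \eqref{conv}. At the folds the curvature is nonzero because $\varphi''\ne0$. These coordinates differ from $(x^2,y^2)$ by a projective map, which preserves nonvanishing of curvature. A simple closed curve with nonvanishing curvature is strictly convex.
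$\hfill\Box$

\section{Appendix}

\noindent{\bf Lemma A: }{\sl Let $k\ge1$ be an integer, $0<p<1$, $t\ne0$ and $\lambda\ge0$. Put
$$
q=\frac{1+pt^2}{1+t^2},\qquad d=\frac{3k}{2p(1+t^2)},\qquad X=k+q-d,
$$
and assume that
\begin{equation}\label{A1}
X\ge t^2\big(\lambda d+(2-q)\lambda^2\big).
\end{equation}
Then}
\begin{equation}\label{A2}
2\big(q+(1-q)\lambda\big)(1-p+pt^2)-p^2t^2-\frac{2pX}d<\frac32k .
\end{equation}

\noindent{\sl Proof: }
Set $u:=1/(1+t^2)$, $z:=p\lambda t^2\ge0$ and $W:=2pX/d$. Then
$$
q=p+(1-p)u,\qquad 1-q=(1-p)(1-u),\qquad d=\frac{3ku}{2p}.
$$
Expanding, we see that the left-hand side of \eqref{A2} is $T_1+T_2$, where
\begin{align*}
T_1&=4p(1-p)-2p(1-p)u+2(1-p)^2u(1+\lambda t^2),\\
T_2&=p^2t^2+2(1-q)z-W .
\end{align*}

\noindent{\sl Step 1: Estimate of $T_1$.}
By \eqref{A1}, $k+q\ge d(1+\lambda t^2)$, that is,
$$
u(1+\lambda t^2)\le\frac{2p}{3k}\big(k+p+(1-p)u\big).
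$$
Insert this in $T_1$. The resulting coefficient of $u$ is $p(1-p)\big(\frac{4}{3k}(1-p)^2-2\big)<0$. Hence
$$
T_1\le4p(1-p)+R_1,\qquad R_1:=\frac43\,p(1-p)^2\Big(1+\frac pk\Big).
$$

\noindent{\sl Step 2: Estimate of $T_2$.}
The definition of $X$ gives
\begin{equation}\label{W1}
W=\frac{4p^2}{3k}\big(k+1+(k+p)t^2\big)-2p,
\end{equation}
and \eqref{A1} gives
\begin{equation}\label{W2}
W\ge2z+\frac4{3k}\,\frac{2-q}{1-u}\,z^2\ge2z+\frac4{3k}(2-p)z^2 .
\end{equation}
Let $\beta:=\frac{3k}{4(k+p)}\in(0,\frac34)$. By \eqref{W1},
$$
p^2t^2-\beta W=R_2:=\frac{p\,\big(3k-2(k+1)p\big)}{2(k+p)} .
$$
By \eqref{W2} and $q\ge p$,
\begin{align*}
2(1-q)z-(1-\beta)W&\le2(\beta-p)z-\frac{4(1-\beta)(2-p)}{3k}z^2\\
&\le R_3:=\frac{3k\,(\beta-p)_+^2}{4(1-\beta)(2-p)} .
\end{align*}
Thus $T_1+T_2\le S:=4p(1-p)+R_1+R_2+R_3$, and it remains to show that $S<\frac32k$.

\noindent{\sl Step 3: The case $k=1$.}
Here $\beta-p=\frac{(1-2p)(3+2p)}{4(1+p)}$ and $1-\beta=\frac{1+4p}{4(1+p)}$. Since $(1+p)(2-p)\ge2$ and $3(3+2p)^2\le32(1+4p)$,
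$$
R_3\le\frac{3(1-2p)^2(3+2p)^2}{16(1+p)(2-p)(1+4p)}\le(1-2p)^2=1-4p(1-p).
$$
Next, $R_2=\frac{p(3-4p)}{2(1+p)}<\frac29$, because $36p^2-23p+4$ has negative discriminant. Finally, by the inequality of arithmetic and geometric means,
$$
R_1=\tfrac13\cdot4p(1-p)\cdot(1-p^2)\le\tfrac1{12}(1+4p-5p^2)^2\le\tfrac1{12}\big(\tfrac95\big)^2=\tfrac{27}{100}.
$$
Hence $S<1+\frac29+\frac{27}{100}<\frac32$.

\noindent{\sl Step 4: The case $k\ge2$.}
We have $R_1\le2p(1-p)^2\le\frac8{27}$ and $R_2\le\frac32p-p^2$. Since $(\beta-p)_+\le\frac34(1-p)$ and $1-\beta\ge\frac14$,
$$
R_3\le\frac{27k(1-p)^2}{16(2-p)}\le k(1-p)\le k-2p .
$$
Therefore
$$
S\le k+\tfrac72p-5p^2+\tfrac8{27}\le k+\tfrac{49}{80}+\tfrac8{27}<k+1\le\tfrac32k .
$$
This proves \eqref{A2}.
$\hfill\Box$

\begin{thebibliography}{99}

\bibitem{ABCMP} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M.R. Posteraro, {\sl Some isoperimetric inequalities with respect to monomial weights}, arXiv:1907.03659.

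\bibitem{An} S. Angenent, {\sl Shrinking doughnuts}, in: Nonlinear Diffusion Equations and Their Equilibrium States 3, Birkh\"auser, 1992, 21--38.

\bibitem{Br} S. Brendle, {\sl Embedded self-similar shrinkers of genus $0$}, Ann. of Math. 183 (2016), 715--728.

\bibitem{Dr} G. Drugan, {\sl An immersed $S^2$ self-shrinker}, arXiv:1304.0032.

\bibitem{DLN} G. Drugan, H. Lee, X.H. Nguyen, {\sl A survey of closed self-shrinkers with symmetry}, arXiv:1708.09113.

\bibitem{Du} X. Duan, {\sl Uniqueness of the embedded self-shrinking torus of revolution in $\R^3$}, arXiv:2612.01802.

\bibitem{Hs} W.-Y. Hsiang, {\sl Minimal cones and the spherical Bernstein problem, I}, Ann. of Math. 118 (1983), 61--73.

\bibitem{Hu} G. Huisken, {\sl Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem{KM} S.J. Kleene, N.M. M{\o}ller, {\sl Self-shrinkers with a rotational symmetry}, Trans. Amer. Math. Soc. 366 (2014), 3943--3963; arXiv:1008.1609.

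\bibitem{MMM} J.M.S. Ma, A. Muhammad, N.M. M{\o}ller, {\sl Entropy bounds, compactness and finiteness theorems for embedded self-shrinkers with rotational symmetry}, arXiv:2202.08641.

\bibitem{Mc} P. McGrath, {\sl Closed mean curvature self-shrinking surfaces of generalized rotational type}, arXiv:1507.00681.

\bibitem{Pe} P. Peng, {\sl On the uniqueness of Angenent's torus among reflection-symmetric self-shrinkers of revolution}, arXiv:2612.06287.

\bibitem{PW} O. Perdomo, G. Wei, {\sl Kleene--M{\o}ller's conjecture on compact embedded rotational self-shrinker}, arXiv:2612.03285.

\bibitem{Ri} O. Riedler, {\sl Closed embedded self-shrinkers of mean curvature flow}, arXiv:2207.04851.

\bibitem{Ro} A. Ros, {\sl A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. 44 (1995), 841--849.

\end{thebibliography}

\end{document}
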